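\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{A regulator for lattice systems, the quantization of higher Berry classes, and applications to Hall invariants}
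\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth family of gapped states of a quantum spin system on $\Z^d$ has a higher Berry class of degree $d+2$ in the real cohomology of its parameter manifold. We prove that this class is quantized in every dimension. Its periods over spheres are always integers. For invertible states its periods over all stably framed cycles are integers, and all its periods are rational, with a common denominator depending only on $d$. The proof turns the Berry form into a map of spectra by the method which Bunke and Gepner introduced for the Borel regulator. As an application we quantize the higher-dimensional and non-abelian Hall conductances of interacting systems.
\end{abstract}

\tableofcontents

\section{Introduction}

The non-degenerate ground states of a family of finite quantum systems form a line bundle over the parameter manifold. The Berry curvature is the curvature of this bundle, so its suitably normalized periods are integers. For an infinite lattice system there is no such bundle. There is still a characteristic form, but its degree grows with the dimension of the lattice, and its construction gives no reason for the periods to be discrete.

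\bigskip

Following a proposal of Kitaev, Kapustin and Spodyneiko \cite{KSp} attached a closed form of degree $d+2$ to a family of gapped systems in dimension $d$. A rigorous construction for interacting spin systems with rapidly decaying interactions is due to Kapustin and Sopenko \cite{KS}. It associates to a smooth family $\psi$ of gapped states on a manifold $M$ the \emph{higher Berry class}
$$B(\psi)\in H^{d+2}(M;\R)\ .$$
We normalize it so that its analogue for $d=0$ is the first Chern class. Kitaev's conjecture that invertible states are classified by a spectrum \cite{Kit} predicts that $B(\psi)$ is quantized if the states are invertible. The problem considered in this paper is to prove this prediction.

For $d=1$ it was solved by Artymowicz, Kapustin and Sopenko \cite{AKS}, who refine $B(\psi)$ to an integral class. They also treat the Thouless pump for $d=2$. For general $d$ there is a physical argument in \cite{KSp} which applies to short-range entangled states and to spherical cycles; see also \cite{Wen}. Kubota \cite{Kub} has constructed a model of Kitaev's spectrum by means of sheaves on manifolds. We know of no earlier proof, for any $d\ge2$, that the Berry class of every invertible family is rational.

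\bigskip

We now state our results. The definitions are recalled in Section \ref{sec:berry}. The first theorem needs no invertibility, so it also covers topologically ordered states.

\begin{theorem}\label{thm:sphere}
For every smooth family $\psi$ of gapped states on $\Z^d$ parametrized by $S^{d+2}$ we have $\langle B(\psi),[S^{d+2}]\rangle\in\Z$.
\end{theorem}

Let $e_i$ be the exponent of the $i$-th stable homotopy group of spheres, and set $N_d:=e_1e_2\cdots e_d$. We call a real cohomology class integral if it takes integer values on integral homology. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\psi$ be a smooth family of invertible states on $\Z^d$ parametrized by a manifold $M$.
\begin{enumerate}
\item The class $B(\psi)$ takes integer values on the image of the stable Hurewicz map $\pi_{d+2}(\Sigma^\infty_+M)\to H_{d+2}(M;\Z)$. In particular, its period over a closed stably parallelizable manifold mapping to $M$ is an integer.
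\item The class $N_d\,B(\psi)$ is integral.
\end{enumerate}
\end{theorem}

Every homology class of degree three is represented by a parallelizable manifold, so for $d=1$ we recover the integrality of the periods shown in \cite{AKS}. We do not claim that $N_d$ is optimal, and for $d\ge 2$ we do not decide which denominators really occur.

If $d$ is even, then a gapped state $\psi$ with an on-site symmetry by a compact Lie group $\Gamma$ has a Hall invariant $\sigma(\psi)\in H^{d+2}(B\Gamma;\R)$, see \cite{KS}. For $d=2$ and $\Gamma=U(1)$ this is the Hall conductance up to normalization. Its quantization is proved in \cite{HM} for unique gapped ground states on tori, and in \cite{KSHall} for invertible states on the plane. In Theorem \ref{thm:hall} we show that $N_d\,\sigma(\psi)$ is integral for invertible states, for all even $d$ and all $\Gamma$. For $d=2$ and simply connected $\Gamma$ we show that $\sigma(\psi)$ is integral for every gapped state.

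\bigskip

The passage from spheres to general cycles rests on an idea of Bunke and Gepner \cite[Sec.~3]{BG}. They start from the Kamber--Tondeur forms of flat bundles with metrics. These forms are natural and additive, and the metric is a contractible choice. Homotopification and group completion therefore turn them into a map from the algebraic $K$-theory spectrum to an Eilenberg--MacLane spectrum.

The Berry form has the same formal properties. Families of states replace flat bundles, stacking replaces the direct sum, and the solution of a Maurer--Cartan equation replaces the metric. We thus obtain a spectrum $\bK$ and a regulator
$$c:\bK\to\Sigma^{d+2}H\R\ .$$
Up to bounded denominators, the periods of a map of spectra are controlled by its values on homotopy groups. For flat bundles the group completion creates new homotopy classes. For invertible states we show that it only adds a copy of the sphere spectrum. The values of $c$ on homotopy groups are then governed by Theorem \ref{thm:sphere}. The dimension of the lattice stays fixed in this argument, and Kitaev's conjecture is not used.

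\bigskip

The paper is organized as follows.
\begin{enumerate}
\item In Section \ref{sec:berry} we recall the construction of the Berry class, in a version for families confined to a cone.
\item In Section \ref{sec:sphere} we prove Theorem \ref{thm:sphere} by induction on the number of cones in a covering.
\item In Section \ref{sec:reg} we construct the regulator and prove Theorem \ref{thm:main}.
\item Section \ref{sec:hall} contains the application to Hall invariants.
\item The analysis enters through three lemmas stated in Subsection \ref{sub:lattice}. Their proofs are collected in Section \ref{sec:tech}.
\end{enumerate}

\section{Higher Berry classes}\label{sec:berry}

The constructions in this section are due to \cite{KS}. The formulation in terms of cones is close to \cite{AKY}.

\subsection{Lattice systems and families of states}\label{sub:lattice}

In this subsection we introduce the basic objects and state the analytic facts which we need.

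\bigskip

We fix $d\ge1$. A \emph{lattice system} is a collection $(V_j)_{j\in\Z^d}$ of non-zero finite-dimensional Hilbert spaces. For $F\subseteq\Z^d$ let $\cA_F$ be the $C^*$-tensor product of the algebras $\mathrm{End}(V_j)$ with $j\in F$, and set $\cA:=\cA_{\Z^d}$. This algebra has a unique tracial state $\tr$. The normalized partial traces are commuting conditional expectations $E^F:\cA\to\cA_F$. Let $B_j(r)$ be the ball of radius $r$ around $j$ in the maximum norm, and define
$$\|a\|_{j,k}:=\|a\|+\sup_{r\in\mathbb N}\,(1+r)^k\,\|a-E^{B_j(r)}a\|\ .$$
The elements for which all these norms are finite form a Fr\'echet algebra $\cA^\infty$. The elements of finite support are dense in it. The \emph{stacking} of two systems is the system $(V_j\otimes V_j')$.

By a \emph{cone} we mean a non-empty finite union of closed convex polyhedral cones in $\R^d$ with apex $0$. For a cone $X$ we set $w_X(j):=1+\dist(j,X)$. Let $\fD_X$ be the real Fr\'echet space of $*$-derivations $D$ from the elements of finite support to $\cA$ such that
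$$\|D\|_{X,k}:=\sup\big\{w_X(j)^k\,\|Da\|_{j,k}\ \big|\ j\in\Z^d,\ a\in\cA_{\{j\}},\ \|a\|\le1\big\}$$
is finite for all $k$. We write $\fD:=\fD_{\R^d}$. An \emph{$X$-density} is a collection $(a_j)_{j\in\Z^d}$ of skew-adjoint elements for which all the norms $\sup_jw_X(j)^k\|a_j\|_{j,k}$ are finite. An automorphism $u$ of $\cA$ is \emph{local} if for every $k$ there are $l$ and $C$ such that
\begin{equation}\label{eq:local}
\|u^{\pm1}a\|_{j,k}\le C\,\|a\|_{j,l}\qquad\text{for all $j$ and $a$.}
\end{equation}

\begin{lem}\label{lem:der}
Let $X$ and $X'$ be cones.
\begin{enumerate}
\item The map $(a_j)\mapsto\sum_j\ad(a_j)$ is continuous from $X$-densities to $\fD_X$. It has a continuous linear right inverse $D\mapsto(D_j)$ which does not depend on $X$. Every $D\in\fD_X$ acts on $\cA^\infty$ and satisfies $\tr\circ D=0$, and for every $k$ there are $l$ and $C$ with
\begin{equation}\label{eq:conf}
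w_X(j)^k\,\|Da\|_{j,k}\le C\,\|D\|_{X,l}\,\|a\|_{j,l}\qquad\text{for all $j$, $a$, $D$.}
\end{equation}
\item The space $\fD$ is a Lie algebra. The subspace $\fD_X$ is an ideal with continuous bracket, and it is stable under conjugation by local automorphisms. We have $\fD_X\cap\fD_{X'}=\fD_{X\cap X'}$ as Fr\'echet spaces.
\item Every $D\in\fD_{\{0\}}$ equals $\ad(\hat D)$ for a unique traceless $\hat D\in\cA^\infty$, which is skew-adjoint and depends continuously on $D$.
\item Let $X\cap X'=\{0\}$, $D\in\fD_X$ and $D'\in\fD_{X'}$. If a state $\psi$ satisfies $\psi\circ D=0$, then $\psi(\widehat{[D,D']})=0$.
\end{enumerate}
\end{lem}

A map $u$ from a manifold $M$ to the local automorphisms is \emph{smooth} if \eqref{eq:local} holds locally uniformly on $M$, the maps $ua:M\to\cA^\infty$ are smooth, and $u^{-1}du\in\Omega^1(M;\fD)$. It is \emph{confined to $X$} if $u^{-1}du\in\Omega^1(M;\fD_X)$.

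\begin{lem}\label{lem:evol}
\begin{enumerate}
\item Conjugation by a smooth map $u$ preserves $\Omega(M;\fD_X)$. The smooth maps confined to $X$ form a group.
\item For a smooth map $D:\R\times M\to\fD_X$ the equation $\partial_tu=uD$, $u_0=\id$, has a unique solution. It is smooth on $\R\times M$ and confined to $X$.
\item For $H\in\fD$ and every $k$ there are $l$ and $C$ such that $\|e^{tH}a\|_{j,k}\le C(1+|t|)^l\|a\|_{j,l}$ for all $t$, $j$, $a$.
\end{enumerate}
\end{lem}

\begin{ddd}
A pure state $\psi$ is \emph{gapped} if there are $H\in\fD$ and $\Delta>0$ with
\begin{equation}\label{eq:gap}
-i\,\psi(a^*H(a))\ge\Delta\,\big(\psi(a^*a)-|\psi(a)|^2\big)\ ,\qquad a\in\cA^\infty\ .
\end{equation}
A state $\psi$ is \emph{invertible} if there are a state $\psi'$ of a second system and a local automorphism $u$ of the stacking such that $(\psi\otimes\psi')\circ u$ is a pure product state.
\end{ddd}

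Condition \eqref{eq:gap} says that $\psi$ is invariant under $e^{tH}$, and that in the GNS representation the Hamiltonian is at least $\Delta$ on the orthogonal complement of the cyclic vector. Pure product states are gapped, and gappedness is preserved by stacking and by local automorphisms. If $\psi\otimes\psi'$ is gapped, then so is $\psi$: apply $\id\otimes\psi'$ to a density of $H$ and use \eqref{eq:gap} for $a\otimes1$. Hence invertible states are gapped. The usual definition of invertibility asks for $u$ to be a time evolution, so it is a special case of ours.

We write $\fD^\psi_X:=\{D\in\fD_X\mid\psi\circ D=0\}$. The next lemma is a form of the local Noether theorem of \cite{KS}.

\begin{lem}\label{lem:noether}
For a gapped state $\psi$ there is a linear map $D\mapsto(D_j^\psi)$ on $\fD^\psi_{\R^d}$ such that
$$D=\sum_j\ad(D^\psi_j)\ ,\qquad\psi\circ\ad(D_j^\psi)=0\ .$$
For every cone $X$ it maps $\fD^\psi_X$ continuously to the $X$-densities.
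\end{lem}

\begin{ddd}
A \emph{smooth family} on $M$, \emph{confined to the cone $Y$}, is a collection $\psi=(\psi_x)_{x\in M}$ of gapped states with the following property. The functions $\psi(a)$ for $a\in\cA^\infty$ are smooth, and there exists $G\in\Omega^1(M;\fD_Y)$ with
\begin{equation}\label{eq:conn}
d\psi(a)=\psi(Ga)\ .
\end{equation}
We call $G$ a \emph{connection} for $\psi$. If $Y$ is not mentioned, then $Y=\R^d$.
\end{ddd}

Connections can be glued with partitions of unity, so their existence is a local condition. Set $\nabla:=d+G$ and $F:=dG+\frac12[G,G]$. For $\cA^\infty$-valued forms we have $d\psi(a)=\psi(\nabla a)$. Differentiating \eqref{eq:conn}, and an identity $\psi(Da)=0$, gives
\begin{equation}\label{eq:pres}
\psi\circ F=0\ ,\qquad\qquad\psi\circ D=0\ \Longrightarrow\ \psi\circ\nabla D=0
\end{equation}
for $D\in\Omega(M;\fD)$, where $\nabla D:=dD+[G,D]$.

If $u$ solves $\partial_tu=u\,G(\dot x)$ along a path $x(t)$, then $\psi_{x(t)}(u_t^{-1}a)$ is constant. We apply this to the rays in a coordinate ball around $x_0$. By Lemma \ref{lem:evol} there is a smooth map $u$ on the ball such that
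\begin{equation}\label{eq:triv}
\psi_x=\psi_{x_0}\circ u_x\ .
\end{equation}

\subsection{Geometries}

In this subsection we describe the auxiliary structure on which the Berry form depends.

\bigskip

A \emph{covering} of $Y$ is a tuple of cones $(X_0,\dots,X_p)$ with union $Y$. For $I\subseteq\{0,\dots,p\}$ we set $X_I:=\bigcap_{i\in I}X_i$, with $X_\emptyset:=Y$. Let $\theta_0,\dots,\theta_p$ be exterior variables of degree $-1$, and let $\partial$ be the odd derivation with $\partial\theta_i=1$. By Lemma \ref{lem:der},
$$\cL(M):=\bigoplus_I\theta_I\,\Omega(M;\fD_{X_I})\ ,\qquad\delta:=d+\partial\ ,$$
is a differential graded Lie algebra, with signs given by the Koszul rule. The number of variables $\theta_i$ in a term is called its \emph{weight}.

\begin{lem}\label{lem:acyclic}
Let $\psi$ be a smooth family on $M$. If $R\in\cL(M)$ satisfies $\psi\circ R=0$ and $\partial R=0$, then $R=\partial g$ for some $g\in\cL(M)$ with $\psi\circ g=0$.
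\end{lem}
\begin{proof}
The operator $\partial$ is $C^\infty(M)$-linear, so the problem is local. By \eqref{eq:triv} and conjugation with $u$ we can assume that $\psi$ is constant. Choose a partition $\Z^d=P_0\sqcup\dots\sqcup P_p$ such that $\dist(j,X_i)=\dist(j,Y)$ for $j\in P_i$. Define $\pi_i(D):=\sum_{j\in P_i}\ad(D_j^\psi)$. For a cone $X\subseteq Y$ we have $w_{X_i}\le w_X$ on $P_i$. Hence $\pi_i$ maps $\fD^\psi_X$ continuously to $\fD^\psi_{X\cap X_i}$. The operator $h:=\sum_i\theta_i\pi_i$ satisfies $\partial h+h\partial=\sum_i\pi_i=\id$, and we take $g:=hR$.
\end{proof}

\begin{ddd}
Let $\psi$ be confined to $Y$. A \emph{geometry} on $\psi$ for the given covering is an element $\bG=G+g^1+\dots+g^{p+1}\in\cL(M)$ of total degree one such that $G$ is a connection for $\psi$, the term $g^k$ has weight $k$ and satisfies $\psi\circ g^k=0$, and
\begin{equation}\label{eq:mc}
\delta\bG+\tfrac12[\bG,\bG]=0\ .
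\end{equation}
\end{ddd}

\begin{prop}\label{prop:ext}
Let $\psi$ be confined to $Y$, and let $Z\subseteq M$ be closed, possibly empty. For every geometry defined near $Z$ there is a geometry on $M$ which agrees with it near $Z$.
\end{prop}
\begin{proof}
We extend $G$ using a partition of unity. Assume that $\bG=G+g^1+\dots+g^k$ has been found such that $R:=\delta\bG+\frac12[\bG,\bG]$ has no terms of weight less than $k$. Its term of weight $k$ is $R^0=F$ for $k=0$, and otherwise
\begin{equation}\label{eq:rk}
R^k=\nabla g^k+\tfrac12\sum_{0<l<k}[g^l,g^{k-l}]\ .
\end{equation}
By \eqref{eq:pres} we have $\psi\circ R^k=0$. The part of weight $k-1$ of the Bianchi identity $\delta R+[\bG,R]=0$ reads $\partial R^k=0$. Lemma \ref{lem:acyclic} provides $g^{k+1}$ with $\partial g^{k+1}=-R^k$ and $\psi\circ g^{k+1}=0$. These conditions are preserved by partitions of unity, so we can arrange that $g^{k+1}$ is the given one near $Z$. Adding $g^{k+1}$ to $\bG$ completes the induction step. There are no non-zero elements of weight $p+2$, so the last step shows that $R^{p+1}=0$.
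\end{proof}

In particular, any two geometries on $\psi$ are \emph{concordant}: they are the ends of a geometry on the pull-back of $\psi$ to $\R\times M$.

\subsection{Characteristic forms}

We now assume that $X_0\cap\dots\cap X_p=\{0\}$. The top term of a geometry then has the form $g^{p+1}=\theta_0\cdots\theta_p\,g$ with $g\in\Omega^{p+2}(M;\fD_{\{0\}})$.

\begin{ddd}
The \emph{Berry form} is the real form
$$b(\psi,\bG):=\frac1{2\pi i}\,\psi(\hat g)\in\Omega^{p+2}(M)\ .$$
\end{ddd}

\begin{prop}\label{prop:form}
The Berry form is closed and compatible with pull-back. It has the following further properties.
\begin{enumerate}
\item \emph{Additivity:} $b(\psi\otimes\psi',\bG+\bG')=b(\psi,\bG)+b(\psi',\bG')$.
\item \emph{Gauge invariance:} $b(\psi\circ u,\,u^{-1}\bG u+u^{-1}du)=b(\psi,\bG)$ for smooth maps $u$ confined to $Y$.
\item Its cohomology class $B(\psi)$ does not depend on $\bG$.
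\end{enumerate}
\end{prop}
\begin{proof}
We have $d\psi(\hat g)=\psi(\widehat{\nabla g})$, since $\tr\circ G=0$. By \eqref{eq:rk} the equation $R^{p+1}=0$ expresses $\nabla g$ as a sum of brackets of elements of $\fD^\psi_{X_I}$ and $\fD^\psi_{X_J}$, where $I$ and $J$ are complementary. Hence $b$ is closed by Lemma \ref{lem:der}, 4. Naturality is clear. The sum $\bG+\bG'$ is a geometry because derivations of different layers commute, and 1.\ follows. For 2.\ note that $u$ preserves $\tr$, so that $\hat g$ is replaced by $u^{-1}\hat g$. Assertion 3.\ follows from concordance and Stokes' theorem.
\end{proof}

The higher Berry class of the introduction is $B(\psi)$ for the covering $(X_0,\dots,X_d)$ of $\R^d$ by the cones over the facets of a simplex which contains $0$ in its interior.

\begin{rem}
In \cite{KS} equation \eqref{eq:mc} is solved in a complex of chains which amounts to having one variable $\theta_j$ for every site. The top term is then summed over a conical partition $(P_i)$. The substitution $\theta_j\mapsto\theta_i$ for $j\in P_i$ turns such a solution into a geometry in our sense. So $B(\psi)$ is the class of \cite{KS}, up to the normalization and the choice of an orientation.
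\end{rem}

\section{Periods over spheres}\label{sec:sphere}

\subsection{Introduction}

Theorem \ref{thm:sphere} is a special case of the following statement, which we prove by induction on $p$.

\begin{theorem}\label{thm:conesphere}
Let $(X_0,\dots,X_p)$ be a covering of a cone $Y$ with $X_0\cap\dots\cap X_p=\{0\}$. If $\psi$ is a smooth family on $S^{p+2}$ confined to $Y$, then $\langle B(\psi),[S^{p+2}]\rangle\in\Z$.
\end{theorem}

In the induction step we truncate the parallel transport along the meridians to $X_0$. This produces a family on the equator which only varies near the boundary of $X_0$. The idea is the pumping picture of \cite{Kit,KSp,Wen}. We never detach the boundary from the bulk, and for this reason invertibility is not needed.

\subsection{The ordinary Berry curvature -- a warm-up}

Let $p=0$. Then $Y=\{0\}$, $G=\ad(\hat G)$ and $g=-F$. Let $\mathcal H$ be the GNS space of one of the states $\psi_{x_0}$. The operator $d+\hat G$ is a unitary connection on the trivial bundle with fibre $\mathcal H$. Along a path starting in $x_0$ its parallel transport is $U_t^*$, where $\partial_tU=U\hat G(\dot x)$ and $U_0=1$. As observed before \eqref{eq:triv}, we have $\psi_{x(t)}(a)=\psi_{x_0}(U_taU_t^*)$. Hence the parallel transport of the cyclic vector represents $\psi_{x(t)}$.

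Since $\psi_{x_0}$ is pure, the representation is irreducible, and the vectors representing $\psi_x$ span a line $L_x$. These lines form a parallel subbundle $L$ with curvature $\psi(d\hat G+\hat G\wedge\hat G)=\psi(\hat F)$. Therefore $b=\frac i{2\pi}\psi(\hat F)$ is the first Chern form of $L$, and its periods are integers.

\subsection{The induction step}

Let $p\ge1$, and set $X':=X_1\cup\dots\cup X_p$ and $W:=S^{p+1}$. We identify the complement of the poles in $S^{p+2}$ with $\R\times W$ and use coordinates $(r,x)$. After pulling back along a map homotopic to the identity, we can assume that $\psi$ equals a constant state $\psi_-$ for $r\le0$ and a constant state $\psi_+$ for $r\ge1$, and that $G=0$ in both regions.

\bigskip

We first deform the family. By splitting the density of $D:=G(\partial_r)$ according to the nearest cone, we write $D=D^0+D'$ with smooth maps $D^0$ to $\fD_{X_0}$ and $D'$ to $\fD_{X'}$, both supported in $[0,1]\times W$. Let $\alpha$ and $\beta$ solve
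$$\partial_r\alpha=\alpha D\ ,\qquad\partial_r\beta=\beta D^0\ ,\qquad\alpha_0=\beta_0=\id\ .$$
Then $\psi=\psi_-\circ\alpha$. The map $\gamma:=\alpha\beta^{-1}$ satisfies $\partial_r\gamma=\gamma\,(\beta D'\beta^{-1})$. By Lemma \ref{lem:evol}, $\beta$ is confined to $X_0$ and $\gamma$ is confined to $X'$. For $\lambda\in\R$ we set
$$\psi^\lambda_{r,x}:=\psi_-\circ\gamma_{r,x}\circ\beta_{r-\lambda,x}\ .$$
Locally uniformly in $\lambda$, this equals $\psi_-$ for $r\ll0$ and $\psi_+$ for $r\gg0$. It therefore defines a smooth family on $\R\times S^{p+2}$ confined to $Y$. Since $\psi^0=\psi$, we can replace $\psi$ by $\psi^4$. Using $\psi_-\circ\gamma_1\circ\beta_1=\psi_+$ we find
$$\psi^4_r=\psi_-\circ\gamma_r\quad(r\le4)\ ,\qquad\qquad\psi^4_r=\psi_+\circ\beta_1^{-1}\circ\beta_{r-4}\quad(r\ge1)\ .$$
So the new family is confined to $X'$ on the cap $\{r<4\}$ and to $X_0$ on the cap $\{r>1\}$. On $(1,4)\times W$ it is the pull-back of a family $\varphi$ on $W$.

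\bigskip

The family $\varphi$ has a connection $A^0$ with values in $\fD_{X_0}$ and a connection $A'$ with values in $\fD_{X'}$. Their difference is annihilated by $\varphi$. By Lemma \ref{lem:acyclic} in weight zero we have $A^0-A'=C^0+C'$ for one-forms with values in $\fD^\varphi_{X_0}$ and $\fD^\varphi_{X'}$, respectively. Then $A^0-C^0=A'+C'$ is a connection for $\varphi$ with values in $\fD_{X_0\cap X'}$. Hence $\varphi$ is confined to $X_0\cap X'$.

We choose a geometry $\bA$ on $\varphi$ for the covering $(X_0\cap X_1,\dots,X_0\cap X_p)$, written in the variables $\theta_1,\dots,\theta_p$. By the induction hypothesis,
\begin{equation}\label{eq:ind}
\int_Wb(\varphi,\bA)\in\Z\ .
\end{equation}

\bigskip

It remains to compare the two periods. Let $\rho$ be a smooth function of $r$ which is $0$ for $r\le2$ and $1$ for $r\ge3$. For $1\le i\le p$ we define
$$\kappa(\theta_i):=\theta_i+\delta(\rho\,\theta_i\theta_0)=\theta_i\,(1-\rho-d\rho\,\theta_0)+\rho\,\theta_0\ .$$
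This element has degree $-1$ and satisfies $\delta\kappa(\theta_i)=1$. Hence the substitution $\kappa$ commutes with differentials and brackets. For $I\neq\emptyset$ the monomials in $\kappa(\theta_I)$ are of the form $\theta_J$ with $\emptyset\ne J\subseteq I\cup\{0\}$. The coefficient of $\theta_I$ in $\bA$ takes values in $\fD^\varphi_{X_0\cap X_I}\subseteq\fD^\varphi_{X_J}$. Consequently $\kappa(\bA)$ is a geometry over $(1,4)\times W$ for the covering $(X_0,\dots,X_p)$.

For $r<2$ we have $\kappa(\bA)=\bA$, which is a geometry for the covering $(X_1,\dots,X_p)$ of $X'$. By Proposition \ref{prop:ext} we extend it, as such a geometry, from $\{\frac32\le r<2\}$ over the cap $\{r<2\}$. For $r>3$ the element $\kappa(\bA)$ only involves $\theta_0$ and is a geometry for the covering $(X_0)$. We extend it in the same way from $\{3<r\le\frac72\}$ over the cap $\{r>3\}$. Together with $\kappa(\bA)$ on $(\frac32,\frac72)\times W$ this gives a geometry $\bG$ on $\psi^4$.

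On each of the two caps one of the variables does not occur, so the Berry form vanishes there. In between, only $\kappa(\theta_1\cdots\theta_p)$ has a term of weight $p+1$, namely $-p(1-\rho)^{p-1}\,\theta_1\cdots\theta_p\,d\rho\,\theta_0$. Therefore
$$b(\psi^4,\bG)=\pm\,d\big((1-\rho)^p\big)\wedge b(\varphi,\bA)\ .$$
The integral of this form is $\pm\int_Wb(\varphi,\bA)$. In view of \eqref{eq:ind} this proves Theorem \ref{thm:conesphere}.\qed

\section{The regulator}\label{sec:reg}

\subsection{The spectrum $\bK$}

In this subsection we apply the construction of \cite[Sec.~3]{BG} to the Berry form. We set $m:=d+2$ and use the covering $(X_0,\dots,X_d)$ of $\R^d$.

\bigskip

Let $\cF$ be a sheaf of sets on the category of smooth manifolds. Its homotopification is represented by the realization $|\cF|$ of the simplicial set $\cF(\Delta^\bullet)$, where $\Delta^n:=\{t\in\R^{n+1}\mid\sum t_i=1\}$. By \cite[Appendix A]{MW} the concordance classes in $\cF(M)$ correspond bijectively to the homotopy classes of maps $M\to|\cF|$, naturally in $M$ and $\cF$. For the sheaf of closed $m$-forms we have $|\Omega^m_{cl}|\simeq\Omega^\infty\Sigma^mH\R$ as commutative groups in spaces, and a closed form corresponds to its de Rham class.

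We fix a lattice system with a pure product state $\omega$. For $n\ge0$ let $\cS_n(M)$ be the set of smooth families with geometry $(\psi,\bG)$ on the $n$-fold stacking such that every state $\psi_x$ can be joined to $\omega^{\otimes n}$ by a smooth family on $\R$. This defines a sheaf. The space $S_n:=|\cS_n|$ is connected and has the base point $\omega^{\otimes n}$. The symmetric group $\Sigma_n$ acts by permuting the layers.

The disjoint union over $n$ of the action groupoids of $\Sigma_n$ on $\cS_n(M)$ is symmetric monoidal under stacking. By Proposition \ref{prop:form} the Berry form is a symmetric monoidal functor from this groupoid to the discrete abelian group $\Omega^m_{cl}(M)$, natural in $M$. We evaluate on $\Delta^\bullet$ and realize. The result is a map of commutative monoids in spaces
\begin{equation}\label{eq:monoid}
\coprod_{n\ge0}(S_n)_{h\Sigma_n}\to\Omega^\infty\Sigma^mH\R\ .
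\end{equation}

\begin{ddd}
Let $\bK$ be the connective spectrum associated to the group completion of the domain of \eqref{eq:monoid}. The \emph{regulator} $c:\bK\to\Sigma^mH\R$ is the map induced by \eqref{eq:monoid}.
\end{ddd}

An element $(\psi,\bG)\in\cS_n(M)$ determines a map $M\to S_n\to\Omega^\infty\bK$. By construction its adjoint $[\psi]:\Sigma^\infty_+M\to\bK$ satisfies
\begin{equation}\label{eq:cycle}
c\circ[\psi]=B(\psi)\in H^m(M;\R)\ .
\end{equation}

\subsection{The homotopy groups of $\bK$}

The goal of this subsection is the following proposition.

\begin{prop}\label{prop:int}
The image of $c_*:\pi_m(\bK)\to\R$ is contained in $\Z$.
\end{prop}

Let $S_\infty$ be the colimit of the spaces $S_n$ under stacking with $\omega$. The next lemma is the place where we use that $\omega$ is a product state.

\begin{lem}\label{lem:perm}
Every element of $\Sigma_n$ acts on $S_n$ by a map which is based homotopic to the identity. The space $S_\infty$ is simple.
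\end{lem}
\begin{proof}
Let $\xi_j\in V_j$ be unit vectors defining $\omega$. A permutation acts on $V_j^{\otimes n}$ by a unitary which fixes $\xi_j^{\otimes n}$. We write this unitary as $e^{k_j}$, where $k_j$ is skew-adjoint, $\|k_j\|\le\pi$ and $k_j\xi_j^{\otimes n}=0$. Then $D:=\sum_j\ad(k_j)$ belongs to $\fD$. The automorphism $e^D$ permutes the layers, and all $e^{tD}$ preserve $\omega^{\otimes n}$.

Gauge transformation by $e^{fD}$ for $f\in C^\infty(M,\R)$ defines a map of sheaves $\R\times\cS_n\to\cS_n$. Its realization gives a homotopy from the identity to the action of the permutation. The track of the base point lies in the realization of the sheaf of geometries on the constant family $\omega^{\otimes n}$. Any two sections of this sheaf over a manifold are concordant by Proposition \ref{prop:ext}, so its realization is weakly contractible. Hence the track is null-homotopic, and the homotopy can be made based.

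Let $y\in\pi_1(S_n)$ and $z\in\pi_k(S_n)$ with $k\ge1$. In $S_n\times S_n$ the class $(y,*)$ acts trivially on $(*,z)$. The stacking map to $S_{2n}$ sends these classes to the stabilizations of $y$ and of $z$, the latter up to a permutation. By the first part the permutation can be omitted. So $\pi_1(S_\infty)$ acts trivially on all homotopy groups.
\end{proof}

The domain of \eqref{eq:monoid} maps to $\coprod_nB\Sigma_n$, and the base points define a section. By the Barratt--Priddy--Quillen theorem we obtain a split map $\bK\to\bS$ to the sphere spectrum. It is an isomorphism on $\pi_0$. Hence
$$\bK\simeq\bS\oplus\bE\ ,$$
where the fibre $\bE$ is connective and $\pi_0(\bE)=0$.

The group completion theorem \cite{MS} states that the homology of the group completion of a homotopy commutative monoid is obtained from the homology of the monoid by inverting $\pi_0$. It follows that the horizontal maps in
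\begin{equation}\label{eq:square}
\begin{array}{ccl}
(S_\infty)_{h\Sigma_\infty}&\longrightarrow&\Omega^\infty_0\bK\simeq\Omega^\infty\bE\times\Omega_0^\infty\bS\\
\downarrow&&\ \ \downarrow\\
B\Sigma_\infty&\longrightarrow&\Omega_0^\infty\bS
\end{array}
\end{equation}
are isomorphisms in integral homology. Here the subscript $0$ denotes the unit component. On $(S_n)_{h\Sigma_n}$ the upper map is the canonical map followed by translation by $-n[\omega]$.

\begin{lem}\label{lem:fibre}
The map $S_\infty\to\Omega^\infty\bE$ between the vertical homotopy fibres of \eqref{eq:square} is a weak equivalence.
\end{lem}
\begin{proof}
We pull the right column back to $B\Sigma_\infty$. By the K\"unneth theorem the resulting map $(S_\infty)_{h\Sigma_\infty}\to\Omega^\infty\bE\times B\Sigma_\infty$ over $B\Sigma_\infty$ is a homology isomorphism. Its relative Serre spectral sequence
$$E^2_{s,t}=H_s\big(\Sigma_\infty;H_t(\Omega^\infty\bE,S_\infty)\big)$$
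therefore converges to zero. Assume that $T:=H_t(\Omega^\infty\bE,S_\infty)$ is non-zero, with $t$ minimal. Then the coinvariants of $T$ vanish, so $JT=T$ for the augmentation ideal $J$ of $\Z[\Sigma_\infty]$. The group acts trivially on the homology of $\Omega^\infty\bE$, and by Lemma \ref{lem:perm} also on that of $S_\infty$. The long exact sequence gives $J^2T=0$. Thus $T=0$, a contradiction.

So our map is a homology isomorphism between connected simple spaces, and hence a weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
The group $\pi_m(\bS)$ is finite, so $c_*$ vanishes on it. By Lemma \ref{lem:fibre} every element of $\pi_m(\bE)$ comes from a map $S^m\to S_n$ for some $n$. This map classifies a smooth family $\psi$ on $S^m$. Translation in $\Omega^\infty\bK$ does not change the cohomology class defined by $c$. By \eqref{eq:cycle} the value of $c_*$ on our element is therefore $\langle B(\psi),[S^m]\rangle$. This is an integer by Theorem \ref{thm:sphere}.
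\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We can assume that $M$ is connected. Fix $x_0\in M$, and choose $\psi'$ and $u$ such that $\omega:=(\psi_{x_0}\otimes\psi')\circ u$ is a pure product state. We keep $\psi'$ and $u$ constant and form the family $(\psi\otimes\psi')\circ u$. By Proposition \ref{prop:form} it has the same Berry class as $\psi$. We denote it by $\psi$ again. Since $M$ is connected, after the choice of a geometry it belongs to $\cS_1(M)$.

For $z\in\pi_m(\Sigma_+^\infty M)$, equation \eqref{eq:cycle} shows that the value of $B(\psi)$ on the Hurewicz image of $z$ is $c_*([\psi]_*z)$. This is an integer by Proposition \ref{prop:int}. By the Pontrjagin--Thom construction the class of a closed stably framed manifold is such a Hurewicz image. This proves Assertion 1.

Now consider the Atiyah--Hirzebruch spectral sequence with $E^2_{s,t}=\tilde H_s(M;\pi_t(\bS))$ which converges to the reduced stable homotopy of $M$. The differential $d^r$ on $E^r_{m,0}$ takes values in a subquotient of $\tilde H_{m-r}(M;\pi_{r-1}(\bS))$. This group is annihilated by $e_{r-1}$, and it vanishes for $r\ge m$. Hence $e_1\cdots e_{m-2}=N_d$ times any class in $H_m(M;\Z)$ survives, and so lies in the image of the stable Hurewicz map. Assertion 2.\ now follows from Assertion 1.\qed

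\section{Hall invariants}\label{sec:hall}

\subsection{The statement}

Let $d$ be even. Let $\Gamma$ be a compact Lie group with Lie algebra $\mathfrak g$, and assume that the $V_j$ are unitary representations of $\Gamma$ of finitely many isomorphism types. Then $\Gamma$ acts smoothly by local automorphisms. We denote the derivative of the action by $Q:\mathfrak g\to\fD$.

Let $\psi$ be an invariant gapped state. We give the linear functions on $\mathfrak g$ the degree two. Following \cite{KS} we consider equivariant polynomial maps $\bq:\mathfrak g\to\bigoplus_{I\ne\emptyset}\theta_I\,\fD^\psi_{X_I}$ of total degree one which satisfy
\begin{equation}\label{eq:eqmc}
Q+\partial\bq+\tfrac12[\bq,\bq]=0\ .
\end{equation}
A solution exists by the induction in Proposition \ref{prop:ext}. One averages over $\Gamma$ in each step, and the Bianchi identity holds because equivariance implies $[Q,\bq]=0$. Let $q$ be the coefficient of $\theta_0\cdots\theta_d$. Then $\frac1{2\pi i}\psi(\hat q)$ is an invariant polynomial of degree $\frac d2+1$ on $\mathfrak g$. Its Chern--Weil class is the \emph{Hall invariant} $\sigma(\psi)\in H^{d+2}(B\Gamma;\R)$. The proof below also shows that it does not depend on $\bq$.

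\begin{theorem}\label{thm:hall}
\begin{enumerate}
\item The class $\sigma(\psi)$ takes integer values on $\pi_{d+2}(B\Gamma)$. In particular, it is integral if $d=2$ and $\Gamma$ is connected and simply connected.
\item If $\psi$ is invertible, then $N_d\,\sigma(\psi)$ is integral.
\end{enumerate}
\end{theorem}

\subsection{Twisted families}

In this subsection we prove Theorem \ref{thm:hall} by realizing the Hall invariant of a principal bundle as the Berry class of a family.

\bigskip

Let $M$ be a closed connected manifold. Assume that at every site we are given a hermitean vector bundle on $M$, taken from a finite list. A \emph{twisted family with geometry} assigns a smooth family with geometry to every local choice of unitary frames of the bundles in the list. We require that a change of frames acts by the corresponding on-site gauge transformation. By Proposition \ref{prop:form} the local Berry forms glue, and they are additive under stacking. If all the bundles are trivial, then a choice of global frames gives an ordinary family.

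Let $P\to M$ be a principal $\Gamma$-bundle with a connection, given locally by $A$ with curvature $F_A$. On the bundles $P\times_\Gamma V_j$ we consider the twisted family which is given in local sections of $P$ by
$$\big(\psi,\ Q(A)+\bq(F_A)\big)\ .$$
Equivariance and the Bianchi identity imply $\nabla\bq(F_A)=0$. So \eqref{eq:mc} follows from \eqref{eq:eqmc}. The Berry form is the Chern--Weil form which represents the pull-back $\sigma(\psi)(P)$ of the Hall invariant.

\bigskip

We now remove the twist. For a complex vector bundle $V$ of rank $n>0$ on $M$ there is a bundle $V'$ of rank greater than $\dim M$ such that $V\otimes V'$ is trivial. Indeed, $[V]-n$ is nilpotent in $K^0(M)$, so $[V]\,y=n^s$ for some $s$ and some class $y$ of positive rank. A large multiple of $y$ is the class of a bundle $V'$, and a stably trivial bundle of large rank is trivial.

We choose such a hermitean bundle $V_j'$ for each of the finitely many bundles $P\times_\Gamma V_j$. Because of its rank it has a section of unit length, and we choose a unitary connection for which this section is parallel. Let $A_j$ and $F_j$ be its local connection and curvature forms. The sections define a twisted family of pure product states. With the partition $(P_i)$ from the proof of Lemma \ref{lem:acyclic}, it has the geometry
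$$\sum_j\ad(A_j)-\sum_i\theta_i\sum_{j\in P_i}\ad(F_j)\ .$$
Here \eqref{eq:mc} holds by the Bianchi identity, the relation $\theta_i^2=0$, and the fact that different sites commute. There is no term of weight $d+1$, so the Berry form vanishes.

The stacking of our two twisted families lives on trivial bundles. It is thus an ordinary smooth family on $M$ with Berry class $\sigma(\psi)(P)$, and its states are invertible if $\psi$ is.

For $M=S^{d+2}$, Theorem \ref{thm:sphere} gives the first statement of Assertion 1. If $\Gamma$ is connected and simply connected, then $B\Gamma$ is $3$-connected, so $\pi_4(B\Gamma)\cong H_4(B\Gamma;\Z)$ and the second statement follows. Finally, every class in $H_{d+2}(B\Gamma;\Z)$ comes from a closed manifold, namely the quotient of a highly connected Stiefel manifold by $\Gamma$. So Assertion 2.\ follows from Theorem \ref{thm:main}.\qed

\section{Technicalities}\label{sec:tech}

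In this section we prove the three lemmas of Subsection \ref{sub:lattice}. They are variants of results in \cite{KS,NSY}. Constants never depend on the sites or on the dimensions of the spaces $V_j$.

\subsection{Derivations and densities}

In this subsection we prove Lemma \ref{lem:der}.

\bigskip

From the definition of the norms and the inequality $\|a-E^Fa\|\le2\dist(a,\cA_F)$ we get
\begin{gather*}
\|a\|_{j,k}\le C(1+|i-j|)^k\|a\|_{i,k}\ ,\qquad\|aa'\|_{j,k}\le C\|a\|_{j,k}\|a'\|_{j,k}\ ,\\
\|a\|_{j,k}^2\le C\|a\|\,\|a\|_{j,2k}\ .
\end{gather*}
Truncation of $a$ and $a'$ to disjoint balls shows that $\|[a,a']\|\le C(1+|i-j|)^{-l}\|a\|_{i,l}\|a'\|_{j,l}$. Combining these inequalities, we find for all $k$ and $n$ an $l$ such that
$$\|[a,a']\|_{j,k}\le C(1+|i-j|)^{-n}\,\|a\|_{i,l}\,\|a'\|_{j,l}\ .$$
We have $w_X(j)\le(1+|i-j|)\,w_X(i)$. Summation over $i$ therefore shows that, for an $X$-density, the series $\sum_i\ad(a_i)$ converges on $\cA^\infty$. It satisfies \eqref{eq:conf} with a norm of the density in place of $\|D\|_{X,l}$, and it is annihilated by $\tr$.

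For the right inverse we order $\Z^d$ lexicographically and define, using the normalized Haar measure,
$$D_j:=E^{\{i\ge j\}}\int_{U(V_j)}D(v)\,v^*\,dv\ .$$
This element is skew-adjoint, and $w_X(j)^k\|D_j\|_{j,k}\le\|D\|_{X,k}$. For finite $F$ the derivation $E^F\circ D$ of the matrix algebra $\cA_F$ equals $\ad(h_F)$ for a traceless $h_F$. For $j\in F$ we calculate
$$E^FD_j=\big(E^{\{i\ge j\}}-E^{\{i>j\}}\big)h_F\ .$$
For $j\notin F$ the same formula for $F\cup\{j\}$ gives $E^FD_j=0$. In particular $D_j$ is traceless, and the sum $\sum_jE^FD_j$ telescopes to $h_F$. Hence $\sum_j[D_j,a]$ and $Da$ have the same image under $E^F$ whenever $a\in\cA_F$. Letting $F$ grow we obtain $D=\sum_j\ad(D_j)$. This proves Assertion 1.

An estimate of the form \eqref{eq:conf} persists under composition, on either side, with a local automorphism or an element of $\fD$. This gives the statements of Assertion 2.\ about brackets and conjugation. Hoffman's error bound for linear inequalities \cite{Hof}, applied to the convex pieces of the cones, states that
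$$\dist(\cdot,X\cap X')\le C\big(\dist(\cdot,X)+\dist(\cdot,X')\big)\ .$$
This implies the statement about intersections. In Assertion 3.\ we take $\hat D:=\sum_jD_j$. It is unique because the centre of $\cA$ is trivial.

In Assertion 4.\ we have $[D,D']=\sum_j\ad(D(D'_j))$. By \eqref{eq:conf} and Hoffman's bound, $(D(D'_j))_j$ is a $\{0\}$-density. Its terms are annihilated by $\tr$ and by $\psi$. Hence their sum is $\widehat{[D,D']}$, and it is annihilated by $\psi$.\qed

\subsection{Time evolution}

In this subsection we prove Lemma \ref{lem:evol}. As in \cite{MKN}, polynomial growth in time is obtained by comparison with an interaction of finite range.

\bigskip

Let $(D_t)$ be a bounded continuous path in $\fD$. It generates a unique evolution $u_t$ by automorphisms of $\cA$, see \cite[Sec.~3]{NSY}. For an integer $R\ge1+|t|$ let $D^R$ be obtained by applying $E^{B_i(R)}$ to the $i$-th term of the density, and let $u^R$ be its evolution. Every ball of radius $R$ meets at most $(4R+1)^d$ such balls. For $a\in\cA_{B_j(R)}$ the Lieb--Robinson bound \cite{LR,NSY} therefore gives
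$$\big\|(1-E^{B_j((2n+1)R)})\,u^R_ta\big\|\le2\|a\|\sum_{\nu>n}\frac{(CR^d|t|)^\nu}{\nu!}\ .$$
The sum is at most $2^{-n}$ for $n\ge C'R^{d+1}$. Hence
$$\|u_t^Ra\|_{j,l}\le C_lR^{(d+2)l}\|a\|\ ,\qquad\dist\big(u_t^Ra,\cA_{B_j(R^{d+3})}\big)=O(R^{-\infty})\,\|a\|\ .$$
The same holds for the evolution $u^R_{s,t}:=(u^R_s)^{-1}u^R_t$ from an intermediate time $s$. Every norm of $D-D^R$ is $O(R^{-\infty})$. By Duhamel's formula
$$u_t-u_t^R=\int_0^tu_s\,(D_s-D^R_s)\,u^R_{s,t}\,ds$$
and \eqref{eq:conf} for $k=0$ we get $\|u_ta-u_t^Ra\|=O(R^{-\infty})\|a\|$. For a general $a\in\cA^\infty$ we apply this to $E^{B_j(R)}a$ and obtain
$$\dist\big(u_ta,\cA_{B_j(R^{d+3})}\big)\le C_l\,R^{-l}\,\|a\|_{j,l}\qquad\text{for all }R\ge1+|t|\ .$$
It follows that $\|u_ta\|_{j,k}\le C(1+|t|)^l\|a\|_{j,l}$ with $l=(d+3)k$. The constant only depends on $k$ and on bounds for the path. Reversing time gives the same estimate for $u_t^{-1}$. This proves Assertion 3.\ and the locally uniform bounds \eqref{eq:local} in Assertion 2.

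\bigskip

We now discuss smoothness. For linear operators on $\cA^\infty$ we write $T=O(\epsilon)$ if for every $k$ there are $l$ and $C$ with $\|Ta\|_{j,k}\le C\epsilon\|a\|_{j,l}$ for all $j$. Let $u$ be smooth and $\Theta:=u^{-1}du$. Integration along segments in a chart gives
\begin{equation}\label{eq:taylor}
u_{x+v}=u_x+u_x\Theta(v)+O(|v|^2)\ ,\qquad u^{-1}_{x+v}=u_x^{-1}-\Theta(v)u_x^{-1}+O(|v|^2)\ .
\end{equation}
Let $D:M\to\fD_X$ be of class $C^1$. By \eqref{eq:taylor} and \eqref{eq:conf} the map $uDu^{-1}:M\to\fD_X$ is of class $C^1$, with
\begin{equation}\label{eq:conj}
d(uDu^{-1})=u\,(dD+[\Theta,D])\,u^{-1}\ .
\end{equation}
The same holds for $u^{-1}Du$, whose derivative is $u^{-1}(dD)u-[\Theta,u^{-1}Du]$. By iteration, conjugation preserves smooth maps. The logarithmic derivatives of $uu'$ and $u^{-1}$ are $u'^{-1}\Theta u'+\Theta'$ and $-u\Theta u^{-1}$. Assertion 1.\ follows.

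In the situation of Assertion 2., Duhamel's formula for two values of the parameter gives \eqref{eq:taylor} on $\R\times M$ with
$$\Theta=D\,dt+u_t^{-1}\Big(\int_0^tu_s\,(d_MD_s)\,u_s^{-1}\,ds\Big)u_t\ .$$
This is a continuous form with values in $\fD_X$. If it is of class $C^n$, then conjugation by $u^{\pm1}$ preserves maps of class $C^{n+1}$ by \eqref{eq:conj}, and the formula shows that $\Theta$ is of class $C^{n+1}$. So $\Theta$ is smooth, and so are the maps $ua$.\qed

\subsection{The local Noether theorem}

In this subsection we prove Lemma \ref{lem:noether}. We use the spectral filter as in \cite[Appendix D]{KitAny} and \cite{KS}.

\bigskip

Let $H$ and $\Delta$ be as in \eqref{eq:gap}, and set $\tau_t:=e^{tH}$. Choose a real Schwartz function $\chi$ with integral one whose Fourier transform is supported in $(-\Delta,\Delta)$, and define
$$I(a):=\int_\R\chi(t)\,\tau_t(a)\,dt\ .$$
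By Lemma \ref{lem:evol}, 3., the map $I$ acts continuously on $X$-densities. Because of the gap, the cyclic vector of the GNS representation is an eigenvector of $I(a)$. Hence $\psi\circ\ad(I(a))=0$ for skew-adjoint $a$. Since $\tau_t$ commutes with $H$, the elements $h_j:=I(H_j)$ form a density of $H$ with $\psi\circ\ad(h_j)=0$.

Set $\eta(t):=\int_t^\infty\chi$ for $t>0$ and $\eta(t):=-\int_{-\infty}^t\chi$ for $t<0$. This function decays rapidly. Integration by parts gives $f(0)=\int\chi f-\int\eta f'$ whenever $f$ and $f'$ grow at most polynomially. We apply this to $f(t):=\tau_tD\tau_{-t}$, whose derivative is $-\sum_j\ad(\tau_t(Dh_j))$. We conclude that $D=\sum_j\ad(D_j^\psi)$ for
$$D_j^\psi:=I(D_j)+\int_\R\eta(t)\,\tau_t(Dh_j)\,dt\ .$$
By \eqref{eq:conf} and Lemma \ref{lem:evol}, 3., this defines a continuous linear map from $\fD_X$ to the $X$-densities. If $\psi\circ D=0$, then $\psi$ annihilates $\ad(Dh_j)=[D,\ad(h_j)]$. Since $\psi$ is invariant under $\tau_t$, it also annihilates $\ad(D_j^\psi)$.\qed

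\end{document}
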